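\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\def \Z{{\mathbb Z}}
\def \C{{\mathbb C}}
\def \R{{\mathbb R}}
\def \cO{{\mathcal O}}
\def \db{\overline{\partial}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Nilpotent quotients and the maximum principle]{Nilpotent quotients, proper quasi-Albanese maps and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a normal complex quasi-projective variety with proper quasi-Albanese map. By a theorem of Aguilar Aguilar and Campana, the torsionfree nilpotent completion of $\pi_1(X)$ embeds, with bounded index, in that of the normalised quasi-Albanese image. We give a short proof, in which mixed Hodge theory is replaced by the Hodge decomposition of one compact K\"ahler manifold and the maximum principle.

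The proof applies unchanged when $X$ is normal and quasi-K\"ahler, and to any proper surjection of $X$ onto a normal space from which all of $H^1(X,\R)$ is pulled back.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We call a connected manifold $M$ quasi-K\"ahler if $M=\overline{M}\setminus D$, with $\overline M$ a compact K\"ahler manifold and $D$ a divisor with simple normal crossings. By resolution of singularities, this includes the Zariski open subsets of compact K\"ahler manifolds, and every quasi-projective variety has a desingularisation of this kind. Complex spaces are reduced. If $T$ is connected, $H^1(T)$ stands for $H^1(T,\R)=Hom(\pi_1(T),\R)$.

Let $X$ be a normal quasi-projective variety, and $\alpha_X:X\to Alb(X)$ its quasi-Albanese map. The pull-back $\alpha_X^*:H^1(Alb(X))\to H^1(X)$ is an isomorphism. This is built into the definition of $Alb(X)$ used in \cite{AC}; for completeness, the Appendix derives it from the universal property.

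\medskip

{\bf Standing assumption:} the map $\alpha_X$ is {\bf proper}.

\medskip

Let $Z'_0$ be the normalisation of $\alpha_X(X)$, and let $Z'$ be the Stein factorisation of $X\to Z'_0$:
$$X\longrightarrow Z'\longrightarrow Z'_0\longrightarrow Alb(X).$$
The first arrow has connected fibres, and the other two are finite. We write $e$ for the degree of $Z'\to Z'_0$.

For a group $G$, let $G'_m$ be its largest torsionfree quotient which is nilpotent of class at most $m$, and let $G^{nilp}$ be the image of $G$ in $\prod_m G'_m$. The Galois cover of $X$ with group $\pi_1(X)^{nilp}$ is denoted $X^{nilp}$.

Our aim is to give a simple proof of the main result of \cite{AC}:

\begin{theorem}[\cite{AC}, Theorem 6]\label{main}
Let $X$ be a normal quasi-projective variety with $\alpha_X$ proper. Then:

1. $\pi_1(X)^{nilp}\to\pi_1(Z')^{nilp}$ is an isomorphism.

2. $\pi_1(X)^{nilp}\to\pi_1(Z'_0)^{nilp}$ is injective, and its image has index at most $e$.
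\end{theorem}

It costs nothing to prove a more general statement.

\begin{theorem}\label{general}
Let $X$ be a normal complex space having a desingularisation $r:M\to X$ with $M$ quasi-K\"ahler. Let $f:X\to Y$ be a proper surjective holomorphic map onto a normal complex space, and $e$ the degree of the finite part of its Stein factorisation. Assume that $f^*:H^1(Y)\to H^1(X)$ is onto. Then the maps
$$\pi_1(X)'_m\to\pi_1(Y)'_m\quad (m\geq 1),\qquad \pi_1(X)^{nilp}\to\pi_1(Y)^{nilp}$$
are injective, and their images have index at most $e$.
\end{theorem}

The assumption on $H^1$ holds as soon as $\alpha_X$ factors through $f$. Theorem \ref{main} is thus obtained by taking $Y=Z'$, for which the degree is $1$, and then $Y=Z'_0$. Taking smooth models of $Z'$ and $Z'_0$ gives Theorem 2 of \cite{AC}, on quasi-K\"ahler manifolds. Theorem \ref{general} also allows singular $X$ and $Y$ in the quasi-K\"ahler setting, a case expected in \cite{AC}, but not treated there.

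\begin{corollary}[\cite{GGK}, \cite{AC}]\label{cor}
Under the assumptions of Theorem \ref{main}:

1. $X^{nilp}$ is holomorphically convex.

2. If $\alpha_X$ is onto, then $\pi_1(X)^{nilp}=H_1(X,\Z)/Torsion$.
\end{corollary}

Indeed, $X^{nilp}=X\times_{Z'}Z'^{nilp}$ is proper over $Z'^{nilp}$. The latter is an unramified cover of a space finite over the universal cover of $Alb(X)$, and so is Stein by \cite{St}. If $\alpha_X$ is onto, $\pi_1(X)^{nilp}$ embeds in the free abelian group $\pi_1(Alb(X))$.

\medskip

Let $U_n(\R)$ and $U_n(\C)$ be the groups of upper triangular matrices with $1$'s on the diagonal. We say that a homomorphism defined on $\pi_1(M)$ is \emph{trivial on} a connected analytic subset $F\subset M$ if it kills the image of $\pi_1(F)$. All the analysis is contained in the next statement.

\begin{proposition}\label{key}
Let $M$ be a quasi-K\"ahler manifold, and $\rho:\pi_1(M)\to U_n(\R)$ a homomorphism. There is a homomorphism $\ell:\pi_1(M)\to\R^{n(n-1)/2}$ such that, for every compact connected analytic subset $F\subset M$:
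$$\rho \text{ is trivial on } F\iff \ell \text{ is trivial on } F.$$
\end{proposition}

We use it once in each direction. If $\rho$ comes from $X$, it is trivial on the fibres of $r$, and so $\ell$ comes from $X$ too. By assumption, $\ell$ then comes from $Y$, and so $\rho$ is trivial on the connected components of the fibres of $M\to Y$. What remains is to descend $\rho$ along a finite map, which is done with the trace.

\medskip

Apart from standard properties of normal spaces and proper maps (see \cite{GR}), the proof of Theorem \ref{general} relies on three classical facts:

\smallskip

{\bf (H)} On a compact K\"ahler manifold, holomorphic forms are closed, and each Dolbeault class of type $(0,q)$ contains exactly one antiholomorphic form, that is, one conjugate of a holomorphic $q$-form (\cite{V}, Chapter 6).

{\bf (D)} If $D$ is a normal crossings divisor in a manifold $\overline M$, a flat bundle on $\overline M\setminus D$ with unipotent local monodromies has a canonical extension to a holomorphic bundle on $\overline M$. This construction is an exact functor, and sends the trivial flat line bundle to $\cO_{\overline M}$ (\cite{D}, II.5.2).

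{\bf (N)} A finitely generated torsionfree nilpotent group embeds in some $U_n(\R)$ (\cite{Se}, Chapter 5).

\subsection{Earlier work}

For $X$ compact K\"ahler and smooth models of the Albanese image, the result is due to Campana \cite{Ca}. The holomorphic convexity of $X^{nilp}$ for compact manifolds is due to Katzarkov \cite{K} and Leroy (see \cite{Cl}), who use the mixed Hodge structure on $\pi_1$. For smooth quasi-projective $X$, it has three proofs in \cite{GGK}, based on weights, on higher Albanese maps, and on minimal models with a logarithmic $\partial\db$-lemma. The proof of Theorem \ref{main} in \cite{AC} starts from the description in \cite{ADH} of the Malcev Lie algebra of a normal variety, and compares kernels in $H^2(Alb(X))$ one weight at a time. More recently, Rogov \cite{R} has described nilpotent Shafarevich reductions of normal varieties by higher Albanese maps. Cao, Deng, Hacon and P\u{a}un \cite{CDHP} have reproved the holomorphic convexity for quasi-K\"ahler manifolds, using Goldman--Millson theory for logarithmic complexes. Proposition \ref{key} may be compared with their `$1$-step phenomenon' on compact K\"ahler manifolds. None of these results is used below.

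The closest work in method is Brudnyi's. On a compact K\"ahler manifold, the normal form of Lemma \ref{normal form} is due to him (\cite{B1}, Proposition 2.3 and Remark 4.3). He used it in \cite{B2} to factor triangular representations through normalised Albanese images. We add two observations. First, only the $(0,1)$-part of the connection is needed, and this part has no pole on the canonical extension, so that the boundary disappears from the problem. Second, for real $\rho$ the maximum principle turns the normal form into the equivalence of Proposition \ref{key}, which takes care of the singularities of both $X$ and $Y$. The induction in Lemma \ref{finite} is a version for local systems of Stallings' argument \cite{S}, which is also the basis of \cite{Ca}.

\section{Proof of Proposition \ref{key}}

Write $M=\overline M\setminus D$ as above, and let $\Gamma:=\pi_1(M)$ act on the universal cover $\widehat M$. Forms on $M$ are identified with their lifts to $\widehat M$.

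\begin{lemma}\label{normal form}
There are a strictly upper triangular matrix $\theta$ of closed holomorphic $1$-forms on $M$, and a $C^\infty$ map $g:\widehat M\to U_n(\C)$, such that
\begin{equation}\label{eq}
g(\gamma x)=\rho(\gamma)\,g(x)\quad(\gamma\in\Gamma,\ x\in\widehat M),\qquad \db g=g\,\overline\theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be the flat bundle on $M$ whose sections are the maps $s:\widehat M\to\C^n$ with $s(\gamma x)=\rho(\gamma)s(x)$. The standard flag of $\C^n$ defines flat subbundles $0=E_0\subset E_1\subset\dots\subset E_n=E$, with trivial quotients. By (D), they extend to a flag of holomorphic bundles on $\overline M$, with $E_j/E_{j-1}=\cO_{\overline M}$. (Where $D=\{z_1\cdots z_p=0\}$, with local monodromies $T_1,\dots,T_p$, the extension is framed by the columns of the unitriangular matrix $\exp\big(\sum_\nu\frac{\log z_\nu}{2\pi\sqrt{-1}}\log T_\nu\big)$.)

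Using a partition of unity, lift the section $1$ of $E_j/E_{j-1}$ to a $C^\infty$ section $s_j$ of $E_j$ over $\overline M$. Then $\db s_j=\sum_{i<j}s_i\,a_{ij}$ for some $C^\infty$ forms $a_{ij}$ of type $(0,1)$ on $\overline M$, and $\db^2=0$ gives
$$\db a_{ij}=-\sum_{i<k<j}a_{ik}\wedge a_{kj}.$$

We make the $a_{ij}$ antiholomorphic one at a time, in order of increasing $j-i$. When the turn of $a_{ij}$ comes, the right-hand side above is antiholomorphic and $\db$-exact, hence zero by (H). By (H) again, $a_{ij}=\overline{\theta}_{ij}+\db u$, with $\theta_{ij}$ a closed holomorphic $1$-form and $u$ a $C^\infty$ function on $\overline M$. Replacing $s_j$ by $s_j-us_i$ turns $a_{ij}$ into $\overline\theta_{ij}$. The only other coefficients affected are the $a_{kj}$ with $k<i$ and the $a_{il}$ with $l>j$, whose turn comes later.

At the end, let $g$ be the matrix with columns $s_1,\dots,s_n$, over $M$.
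\end{proof}

Let now $F\subset M$ be a compact connected analytic subset. Let $\widehat F$ be a connected component of its preimage in $\widehat M$, and $\Gamma_F\subset\Gamma$ the stabiliser of $\widehat F$. Thus $\Gamma_F$ is the image of $\pi_1(F)$, and $F=\widehat F/\Gamma_F$.

\begin{lemma}\label{max}
Let $u:\widehat F\to\C$ be continuous, and holomorphic on the smooth locus. If $u(\gamma x)-u(x)$ is real for all $\gamma\in\Gamma_F$ and $x\in\widehat F$, then $u$ is constant.
\end{lemma}

\begin{proof}
The function $\operatorname{Im}u$ descends to the compact space $F$, so it attains its maximum at some $x_0\in\widehat F$. By Riemann's extension theorem, $u$ is holomorphic on the normalisation of $\widehat F$. The maximum principle, applied there to $\exp(-\sqrt{-1}\,u)$, shows that $u$ is constant on each irreducible component of $\widehat F$ which meets the closed set $\{u=u(x_0)\}$. This set is therefore also open, and $\widehat F$ is connected.
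\end{proof}

{\bf Proof of Proposition \ref{key}:} For $i<j$, let $h_{ij}$ be a holomorphic function on $\widehat M$ with $dh_{ij}=\theta_{ij}$, and put
$$\ell_{ij}(\gamma):=2\operatorname{Re}\big(h_{ij}(\gamma x)-h_{ij}(x)\big).$$
This does not depend on $x$, and $\ell:=(\ell_{ij})_{i<j}$ is a homomorphism, defined independently of $F$. By induction on $j-i$, it is enough to prove the following:

\smallskip

\emph{Fix $i<j$. If $\rho_{kl}$ and $\ell_{kl}$ vanish on $\Gamma_F$ whenever $0<l-k<j-i$, then $\rho_{ij}=\ell_{ij}$ on $\Gamma_F$.}

\smallskip

For such a pair $(k,l)$, Lemma \ref{max} applies to $\sqrt{-1}\,h_{kl}$. Hence $\theta_{kl}$ restricts to zero on the smooth locus of $\widehat F$. The $(i,j)$ entries of \eqref{eq} therefore reduce to
$$g_{ij}(\gamma x)=g_{ij}(x)+\rho_{ij}(\gamma)\quad(\gamma\in\Gamma_F),\qquad \db g_{ij}=\overline\theta_{ij},$$
the second equation being restricted to this smooth locus. The function
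$$u:=g_{ij}-h_{ij}-\overline{h}_{ij}$$
is thus holomorphic there, and $u(\gamma x)-u(x)=\rho_{ij}(\gamma)-\ell_{ij}(\gamma)$ is real for $\gamma\in\Gamma_F$. By Lemma \ref{max}, $u$ is constant on $\widehat F$, and so $\rho_{ij}=\ell_{ij}$ on $\Gamma_F$.\qed

\section{Proof of Theorem \ref{general}}

We need two topological lemmas, one for each half of the Stein factorisation. The first is well known.

\begin{lemma}\label{connected}
Let $p:S\to T$ be a proper surjective holomorphic map with connected fibres, between connected complex spaces. Then $\pi_1(S)\to\pi_1(T)$ is onto. A homomorphism from $\pi_1(S)$ to a group $K$ factors through $\pi_1(T)$ if it is trivial on every fibre of $p$.
\end{lemma}

\begin{proof}
Since $p$ is closed with connected fibres, the preimage of a connected open set is connected. For the same reason, the pull-back to $S$ of the universal cover of $T$ is connected. This is the first claim.

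Let $P$ be the sheaf of sections of the principal $K$-cover of $S$ defined by the homomorphism. By assumption, $P$ has a section over each fibre $p^{-1}(t)$. As $p$ is proper, this section extends to $p^{-1}(U)$ for some neighbourhood $U$ of $t$. Preimages of connected open sets being connected, $p_*P$ is constant on $U$ with stalk $K$, and $p^*p_*P\to P$ is an isomorphism. The cover thus comes from $T$.
\end{proof}

A real representation, or local system, is called \emph{unipotent} if it is a successive extension of finitely many copies of the trivial one, $\R$.

\begin{lemma}\label{finite}
Let $\varphi:Z\to Y$ be a finite surjective map of degree $e$ between connected normal complex spaces.

1. The image of $\pi_1(Z)$ in $\pi_1(Y)$ has index at most $e$.

2. If $\varphi^*:H^1(Y)\to H^1(Z)$ is onto, each unipotent representation of $\pi_1(Z)$ is the pull-back of a unipotent representation of $\pi_1(Y)$.
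\end{lemma}

\begin{proof}
1. Lift $\varphi$ to the connected cover $Y'\to Y$ defined by this image. The lift is finite, and $Y'$ is irreducible of dimension $\dim Z$, so the lift is onto. Hence $Y'\to Y$ has at most $e$ sheets.

2. Outside a nowhere dense analytic subset $N\subset Y$, the map $\varphi$ is an unramified cover with $e$ sheets. If $U\subset Y$ is a connected open set, so is $U\setminus N$, by normality. For a locally constant function $s$ on $\varphi^{-1}(U)$, the sum $\sum_{\varphi(z)=y}s(z)$ is therefore independent of $y\in U\setminus N$. This defines a trace $\varphi_*\R\to\R$, which is multiplication by $e$ on the constants. Hence $\varphi_*\R=\R\oplus Q$, where $Q$ is the kernel of the trace.

As $\varphi$ is finite, we get, for each real local system $W$ on $Y$:
$$H^1(Z,\varphi^*W)=H^1(Y,W\otimes\varphi_*\R)=H^1(Y,W)\oplus H^1(Y,W\otimes Q),$$
the first summand being embedded by $\varphi^*$. For $W=\R$, the assumption says that $H^1(Y,Q)=0$. By the long exact sequence and induction on the rank, $H^1(Y,W\otimes Q)=0$ for every unipotent $W$. Thus $\varphi^*:H^1(Y,W)\to H^1(Z,\varphi^*W)$ is onto for such $W$.

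Let now $V\neq 0$ be a unipotent local system on $Z$. It is an extension $0\to V'\to V\to\R\to 0$ with $V'$ unipotent. By induction on the rank, $V'\cong\varphi^*W$ with $W$ unipotent. The class of the extension lies in $H^1(Z,\varphi^*W)$, so it comes from $H^1(Y,W)$. Hence $V$ is the pull-back of an extension of $\R$ by $W$.
\end{proof}

{\bf Proof of Theorem \ref{general}:} Let $f=\varphi\circ\sigma$ be the Stein factorisation:
$$M\xrightarrow{\ r\ }X\xrightarrow{\ \sigma\ }Z\xrightarrow{\ \varphi\ }Y.$$
Since $X$ is normal, so is $Z$, and the fibres of $r$, $\sigma$ and $\sigma r$ are connected. Put $G:=\pi_1(X)$ and $H:=\pi_1(Y)$. By Lemmas \ref{connected} and \ref{finite}.1, $f_*(G)$ has index at most $e$ in $H$. This gives the bounds on the indices, and it remains to prove injectivity.

The group $G$ is a quotient of $\pi_1(M)$, hence finitely generated. Fix $m\geq 1$. By (N), there is a homomorphism $\rho:G\to U_n(\R)$ which induces an embedding of $G'_m$.

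\medskip

$\bullet$ {\bf Descent to $Z$.} Let $\ell$ be given by Proposition \ref{key} for $\rho\circ r_*$. As $\rho\circ r_*$ is trivial on the fibres of $r$, so is $\ell$. By Lemma \ref{connected}, the components of $\ell$ come from $H^1(X)$, and hence, by assumption, from $H^1(Y)$. So $\ell$ is trivial on the fibres of $\sigma r$, which are mapped to points of $Y$. These fibres are compact and connected, and Proposition \ref{key} now shows that $\rho\circ r_*$ is trivial on them. By Lemma \ref{connected}, and since $r_*$ is onto, $\rho=\rho_Z\circ\sigma_*$ for some $\rho_Z:\pi_1(Z)\to U_n(\R)$.

\medskip

$\bullet$ {\bf Descent to $Y$.} On $H^1$, the map $\sigma^*$ is injective by Lemma \ref{connected}, and $\sigma^*\varphi^*$ is onto. Hence $\varphi^*$ is onto. By Lemma \ref{finite}.2, $\rho=\rho_Y\circ f_*$ for some unipotent representation $\rho_Y$ of $H$.

\medskip

$\bullet$ {\bf Conclusion.} The group $\rho_Y(H)$ is unipotent, hence torsionfree, and contains $\rho(G)$ with finite index. A unipotent matrix lies in the Zariski closure of the group generated by any of its positive powers. So $\rho_Y(H)$ has the same Zariski closure as $\rho(G)$, and is nilpotent of class at most $m$. Therefore $\rho_Y$ factors through $H'_m$. The embedding of $G'_m$ given by $\rho$ thus factors through $G'_m\to H'_m$, which must be injective. As this holds for all $m$, $G^{nilp}\to H^{nilp}$ is injective too.\qed

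\section{Remarks and examples}

\begin{remark}
It matters in the proof that $\rho$ is real. Let $M=F=\C/\Lambda$ be an elliptic curve, and let $\rho:\Lambda\to U_2(\C)$ be given by $\rho_{12}(\lambda)=\lambda$. Then \eqref{eq} holds with $g_{12}(z)=z$ and $\theta=0$, although $\rho$ is faithful. By (N), real representations are enough for our purpose.
\end{remark}

\begin{example}
Two known examples, both discussed in \cite{AC}, show where the assumptions enter.

1. Let $X$ be the complement of the zero section in a line bundle of nonzero degree on an elliptic curve $Y$. Then $H^1(Y)=H^1(X)$, but $\pi_1(X)$ is a Heisenberg group, whose centre is generated by a loop in a fibre. The fibres are not compact, and Lemma \ref{max} fails for the logarithm on the universal cover of $\C^*$.

2. The Albanese map of the Iwasawa threefold is a bundle of elliptic curves, and is an isomorphism on $H^1$. It kills the centre of the fundamental group, which is torsionfree nilpotent of class $2$. Here the fibres are compact, and it is (H) which fails.
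\end{example}

\section{Appendix: $H^1$ and the quasi-Albanese map of a normal variety}

This section is not used in the proof of Theorem \ref{general}. It checks that the universal morphism from a normal quasi-projective variety $X$ to a semi-abelian variety is an isomorphism on $H^1$ (compare the Appendix of \cite{AC}).

Let $r:M\to X$ be a desingularisation, and $\alpha:M\to A$ Iitaka's quasi-Albanese map \cite{I}. It is universal among morphisms from $M$ to semi-abelian varieties, up to translation, and $\alpha^*:H^1(A)\to H^1(M)$ is an isomorphism.

For an irreducible component $C$ of a fibre of $r$, the set $\Delta_C:=\alpha(C)-\alpha(C)$ is an irreducible compact subvariety of $A$ containing $0$. Choose a sum $B=\Delta_{C_1}+\dots+\Delta_{C_k}$ of maximal dimension. Then $B+\Delta_C=B$ for every $C$, so $B$ is the subgroup generated by all the $\Delta_C$, and is an abelian subvariety. The map $M\to A/B$ is constant on the fibres of $r$, and so descends to $\alpha_X:X\to A/B$, by normality. Any morphism from $X$ to a semi-abelian variety induces a homomorphism on $A$ which kills $B$. Hence $\alpha_X$ is universal, and $Alb(X)=A/B$.

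\begin{lemma}
The map $\alpha_X^*:H^1(A/B)\to H^1(X)$ is an isomorphism.
\end{lemma}

\begin{proof}
It is injective because $H^1(A/B)\to H^1(A)=H^1(M)$ is. Let $v\in H^1(X)$, and write $r^*v=\alpha^*w$. Let $C_i^\nu$ be the normalisation of $C_i$, and consider the surjection $\prod_i (C^\nu_i\times C^\nu_i)\to B$ given by $(x_i,y_i)_i\mapsto\sum_i(\alpha(x_i)-\alpha(y_i))$. Since $r$ contracts each $C_i$, the class $w$ vanishes on the image of the fundamental group of this product. By Lemmas \ref{connected} and \ref{finite}.1, this image has finite index in $\pi_1(B)$. So $w$ vanishes on $\pi_1(B)$, and comes from $H^1(A/B)$. As $r^*$ is injective, $v$ is in the image of $\alpha_X^*$.
\end{proof}

\begin{thebibliography}{CDHP}

\bibitem[AC]{AC} R. Aguilar Aguilar, F. Campana, \emph{The nilpotent quotients of normal quasi-projective varieties with proper quasi-Albanese map}, Pure Appl. Math. Q. 21 (2025), 911--929. Statement numbers refer to arXiv:2301.11232.

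\bibitem[ADH]{ADH} D. Arapura, A. Dimca, R. Hain, \emph{On the fundamental groups of normal varieties}, Commun. Contemp. Math. 18 (2016).

\bibitem[B1]{B1} A. Brudnyi, \emph{Classification theorem for a class of flat connections and representations of K\"ahler groups}, arXiv:math/9902074.

\bibitem[B2]{B2} A. Brudnyi, \emph{Solvable matrix representations of K\"ahler groups}, arXiv:math/9911080.

\bibitem[Ca]{Ca} F. Campana, \emph{Remarques sur les groupes de K\"ahler nilpotents}, Ann. Sci. \'Ecole Norm. Sup. (4) 28 (1995), 307--316.

\bibitem[CDHP]{CDHP} J. Cao, Y. Deng, C. D. Hacon, M. P\u{a}un, \emph{Two-step nilpotent monodromy of local systems on special varieties}, arXiv:2603.14539.

\bibitem[Cl]{Cl} B. Claudon, \emph{Convexit\'e holomorphe du rev\^etement de Malcev d'apr\`es S. Leroy}, arXiv:0809.0920.

\bibitem[D]{D} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

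\bibitem[GR]{GR} H. Grauert, R. Remmert, \emph{Coherent analytic sheaves}, Springer, 1984.

\bibitem[GGK]{GGK} M. Green, P. Griffiths, L. Katzarkov, \emph{Shafarevich mappings and period mappings}, arXiv:2209.14088.

\bibitem[I]{I} S. Iitaka, \emph{Logarithmic forms of algebraic varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 23 (1976), 525--544.

\bibitem[K]{K} L. Katzarkov, \emph{Nilpotent groups and universal coverings of smooth projective varieties}, J. Differential Geom. 45 (1997), 336--348.

\bibitem[R]{R} V. Rogov, \emph{o-minimal geometry of higher Albanese manifolds}, arXiv:2505.07632.

\bibitem[Se]{Se} D. Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.

\bibitem[S]{S} J. Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965), 170--181.

\bibitem[St]{St} K. Stein, \emph{\"Uberlagerungen holomorph-vollst\"andiger komplexer R\"aume}, Arch. Math. 7 (1956), 354--361.

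\bibitem[V]{V} C. Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\end{thebibliography}
\end{document}
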